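# The elastic-beam three-wave kinetic equation: a counterexample and a short proof of the corrected relaxation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rumpf, Soffer and Tran state that solutions of the three-wave kinetic equation of the lattice elastic beam are frozen on a no-collision region and relax to a multiple of $1/\omega$ on each collisional invariant region. We show that the second assertion is false for every admissible parameter, because momentum is conserved on each region. We then give a short, self-contained proof of a corrected theorem. There are exactly eight regions, each with four or five collision invariants. Every positive solution approaches the corresponding family of equilibria, and it converges in $L^1$ if and only if it does not concentrate. Bounded solutions converge in every $L^p$ with $p<\infty$, and stay bounded below if they start positive.

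## 1. Introduction

### 1.1 The equation

Rescale wave vectors by $2\pi$ and represent $\mathbb T^3$ by $(-\pi,\pi]^3$. Fix $2<\omega_0<3$ and put

$$
\omega(k)=\omega_0+2\sum_{j=1}^3(1-\cos k_j),\qquad \Omega(x,y)=\omega(x)+\omega(y)-\omega(x+y),
$$

$$
J(x,y)=f(x)f(y)-f(x+y)\big(f(x)+f(y)\big).
$$

Let $K(x,y)$ be a positive constant times $[\omega(x)\omega(y)\omega(x+y)]^{-1}$. The equation of [RST] is

$$
\partial_tf(k)=\int (KJ)(y,k-y)\,\delta(\Omega(y,k-y))\,dy-2\int (KJ)(k,y)\,\delta(\Omega(k,y))\,dy. \tag{1}
$$

A *solution* means a solution in $C([0,\infty);C(\mathbb T^3))\cap C^1((0,\infty);C(\mathbb T^3))$ that is positive for $t>0$. This includes the class considered in [RST]. As there, existence is assumed. We write $f_0=f(0)$.

Wave vectors $x,y,z$ form a *collision* if $z=x+y$ modulo $2\pi$ and $\Omega(x,y)=0$. The *no-collision region* $\mathfrak I$ consists of the vectors that belong to no collision. Two other vectors are *connected* if a finite chain of collisions joins them. The equivalence classes are the *collisional invariant regions*.

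### 1.2 Previous results

The main theorem of Rumpf, Soffer and Tran [RST] makes two assertions.

**(I)** The torus is the disjoint union of $\mathfrak I\neq\emptyset$ and the collisional invariant regions, and $f(t)=f_0$ on $\mathfrak I$.

**(II)** On a region $S$ of positive measure, put $E=\int_S\omega f_0$ and $F_0=E/(|S|\,\omega)$. Then $f(t)\to F_0$ in $L^1(S)$ and $\int_S\log f(t)\to\int_S\log F_0$. If $f$ is bounded on $[0,\infty)\times S$, the convergence holds in $L^p(S)$ for all $p<\infty$. If moreover $f_0>0$ on $S$, then $f$ has a positive lower bound there.

I know of no other proof of this statement and no correction to it. The ergodicity question comes from Spohn [S1], who also classified the invariants of four-phonon collisions [S2]. Escobedo, Germain, La and Menegaki [EGLM] showed that entropy maximizers on tori with given mass and energy can have a singular part. Staffilani and Tran [ST] prove relaxation for a different, isotropic three-wave model.

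### 1.3 Results

**Assertion (II) is false, so the theorem cannot be proved as stated.** We prove (I) in explicit form, disprove (II), and prove a replacement.

Put $\rho=\sqrt{3-\omega_0}\in(0,1)$ and $k^*=(\pi,\pi,\pi)-k$. Define the compact sets

$$
D=\Big\{k\in(0,\pi)^3:\ \sum_j\big(2\sin\tfrac{k_j}2-1\big)^2\le\rho^2\Big\},\qquad D^*=\{k^*:k\in D\},\qquad S=D\cup D^*.
$$

**Theorem 1.**

(a) *The collisional invariant regions are exactly the eight images of $S$ under sign changes of the coordinates. Their complement $\mathfrak I$ contains a neighbourhood of $0$, and $f(t)=f_0$ on $\mathfrak I$.*

(b) *For every $\omega_0\in(2,3)$ there is a smooth, strictly positive, stationary solution for which every limit asserted in (II) fails on every region.*

By reflection it suffices to describe the dynamics on $S$. For $k\in(0,\pi)^3$,

$$
\sum_j\Big[\big(2\sin\tfrac{k_j}2-1\big)^2+\big(2\cos\tfrac{k_j}2-1\big)^2\Big]\ge 18-12\sqrt2,
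$$

with equality only at $k=k^*$. So $D\cap D^*$ has interior points if $\omega_0<6\sqrt2-6$, and has at most one point otherwise. Let $N=1$ on $D$ and $N=2$ on $D^*\setminus D$. Define a space of functions on $S$ by

$$
V=\begin{cases}\operatorname{span}\{\omega,k_1,k_2,k_3\},&\omega_0<6\sqrt2-6,\\ \operatorname{span}\{\omega,k_1,k_2,k_3,N\},&\omega_0\ge6\sqrt2-6.\end{cases}
$$

The *moments* of $f$ are the integrals $\int_S\phi f$ with $\phi\in V$. An *equilibrium* is a function $F=1/\psi\in L^1(S)$ with $\psi\in V$ and $\psi>0$ almost everywhere.

**Theorem 2.** *Every solution conserves its moments and has the following properties.*

(a) *Every sequence $t_n\to\infty$ has a subsequence along which $\log f(t_n)\to\log F$ in $L^1(S)$ for some equilibrium $F$. For any such $F$, we have $\int_S\log f(t)\to\int_S\log F$ as $t\to\infty$.*

(b) *The solution converges in $L^1(S)$ as $t\to\infty$ if and only if $f(t_n)$ is uniformly integrable on $S$ for at least one sequence $t_n\to\infty$. The limit is then the unique equilibrium with the moments of $f_0$. In particular, the limit is $F_0$ exactly when $f_0$ and $F_0$ have the same moments.*

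(c) *If $f$ is bounded on $[0,\infty)\times S$, it converges to this equilibrium in $L^p(S)$ for all $p<\infty$. If moreover $f_0>0$ on $S$, then $\inf_{[0,\infty)\times S}f>0$.*

One cannot repair (II) merely by naming a different equilibrium, because an equilibrium with the right moments need not exist.

**Proposition 3.** *There are smooth $f_0>0$ whose moments are not those of any equilibrium. Hence no solution with such initial data converges in $L^1(S)$.*

**Scope.** The non-concentration condition in Theorem 2(b) does not appear in (II). It is necessary and sufficient, but I do not prove that it holds whenever an equilibrium with the right moments exists. Nor do I claim that the data of Proposition 3 have global solutions.

The error in [RST] is in the lemma on $C^2$ collisional invariants, which arrives at $a\omega+b\cdot k+c$ and then discards $b$ and $c$. The convergence proof there also takes non-concentration for granted, in the unproved step $E_x^N\to E_x$.

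### 1.4 Method and credit

The simplification comes from one observation: a collision consists of three Euclidean triangles, and the angles of each can be permuted independently. This symmetry classifies the invariants. It also gives a single averaging lemma, from which connectivity, compactness, regularity and the lower bound all follow. We need no oscillatory integrals, cut-off collision operators or derivatives of $f$ in $k$, and we use no result of [RST].

Several ideas are borrowed.

- Conservation of momentum in the absence of umklapp (wrap-around) collisions goes back to Peierls [P].
- The entropy method and the variable $1/f$ are used as in [S1, RST].
- The Lagrange multiplier step in Lemma 6 is the classical one [CK, S2].
- Smoothing a functional equation by integration is standard [A, J], as is iterating a gain term to obtain a lower bound [PW].
- Proposition 3 adapts the condensation mechanism of [EGLM].

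Throughout, $C$ denotes positive constants that may change from line to line, and $D^\circ$ is the interior of $D$.

## 2. Collisions are triples of triangles

Put $\lambda(A,B)=3-2\cos A-2\cos B+2\cos(A+B)$. Then $\Omega(x,y)=\sum_j\lambda(x_j,y_j)-\rho^2$, and

$$
\lambda(A,B)=|1-e^{iA}-e^{-iB}|^2=1-8\sin\tfrac A2\,\sin\tfrac B2\,\cos\tfrac{A+B}2. \tag{2}
$$

**Lemma 4 (no umklapp).** *In every collision, $x,y,z$ lie in the same open orthant of $(-\pi,\pi)^3$, and $z=x+y$ holds in $\mathbb R^3$.*

*Proof.* The three numbers $\lambda(x_j,y_j)$ are nonnegative and sum to $\rho^2<1$. By (2),

$$
\sin\tfrac{x_j}2\,\sin\tfrac{y_j}2\,\cos\tfrac{x_j+y_j}2>0.
$$

Thus $x_j,y_j\ne0$. If they had opposite signs, then $|x_j+y_j|<\pi$ and the product would be negative. So they have the same sign. The cosine is then positive, which forces $|x_j+y_j|<\pi$. ∎

From now on we work in the positive orthant. Encode a collision by the *triad* $(a,b,c)=(x,y,z^*)$, and let $\mathcal R$ be the set of triads. For each $j$, the numbers $a_j,b_j,c_j$ are the angles of a triangle, and

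$$
\lambda(a_j,b_j)=3-2(\cos a_j+\cos b_j+\cos c_j)=p_j^2+q_j^2, \tag{3}
$$

where

$$
p_j=2\sin\tfrac{a_j}2-1,\qquad q_j=\sqrt{8\sin\tfrac{a_j}2}\;\sin\tfrac{b_j-c_j}4 .
$$

We record four consequences.

**(G1) Symmetry.** Permuting the angles of any one triangle preserves $\mathcal R$. In particular, so does permuting $a,b,c$.

**(G2) $\mathcal R$ is a sphere.** The map $a_j\mapsto p_j$ is a diffeomorphism of $(0,\pi)$ onto $(-1,1)$. For fixed $a_j$, the function $q_j$ has positive derivative in $b_j\in(0,\pi-a_j)$, and $\lambda=1$ at both endpoints. So $(a_j,b_j)\mapsto(p_j,q_j)$ is a diffeomorphism from the set of triangles onto the open unit disc.

In these coordinates $\mathcal R$ is the sphere $|p|^2+|q|^2=\rho^2$, and $D$ is the ball $|p|\le\rho$. Hence $x$ and $y$ range over $D$, and $z$ ranges over $D^*$.

**(G3) The boundary.** In a triad, $a\in\partial D$ if and only if $b=c$. If two members lay on $\partial D$, all three would be equal, giving $p=q=0$, which is impossible. Since $\mathcal R$ is compact, there is therefore a compact set $D_0\subset D^\circ$ that contains at least two members of every triad.

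**(G4) Scalene triads.** Call a triad *scalene* if all three triangles are scalene. Its members lie in $D^\circ$ by (G3). Every $a\in D^\circ$ is the first member of a scalene triad, because only finitely many values of each $q_j$ are excluded.

Distinct angles of a triangle have distinct sines, so $\partial_{b_j}\Omega(a,b)=2(\sin b_j-\sin c_j)\neq0$ at a scalene triad. Near such a triad, $a$ together with any two coordinates of $b$ is therefore a coordinate system on $\mathcal R$.

### The collision measure

Let $\sigma_a=\delta(\Omega(a,b))\,db$, viewed as a measure on the triads with first member $a$. Writing $q=r\theta$ with $r=\sqrt{\rho^2-|p|^2}$ and $\theta\in\mathbb S^2$, we have

$$
\sigma_a=\tfrac r2\,\big|\det(\partial b/\partial q)\big|\,d\theta .
$$

Its mass $\nu(a)$ is bounded, positive on $D^\circ$, and zero elsewhere.

The measure $\sigma=da\,\sigma_a=\delta(\Omega)\,da\,db$ has full support in $\mathcal R$. By (3) it is invariant under permutations of $a,b,c$, so each of its three marginals is $\nu(a)\,da$.

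For a function $h$ on $S$ write

$$
h_x=h(a),\qquad h_y=h(b),\qquad h_z=h(c^*),\qquad \Delta h=h_z-h_x-h_y .
$$

Since the marginals have bounded density,

$$
\int(|h_x|+|h_y|+|h_z|)\,d\sigma\le C\|h\|_{L^1(S)}. \tag{4}
$$

On $S$, equation (1) reads

$$
\partial_tf(k)=\int (KJ)(b,c)\,d\sigma_{k^*}-2\int (KJ)(k,b)\,d\sigma_k. \tag{5}
$$

By symmetry, for bounded measurable $\phi$,

$$
\int_S\phi\,\partial_tf=\int KJ\,\Delta\phi\,d\sigma, \tag{6}
$$

where $K$ and $J$ are evaluated at $(a,b)$. For $\phi\in V$ we have $\Delta\phi=0$ $\sigma$-almost everywhere, so the moments are conserved.

Put $g=1/f$. Then $J=f_xf_yf_z\,\Delta g$, and (6) gives

$$
\frac d{dt}\int_S\log f=\mathcal P(f):=\int K\eta\,d\sigma,\qquad \eta=\frac{(\Delta g)^2}{g_xg_yg_z}=\frac{J^2}{f_xf_yf_z}. \tag{7}
$$

## 3. The averaging lemma and Theorem 1

One collision spreads a point over a surface. Two suitably chosen collisions spread it smoothly over a volume.

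**Lemma 5.** *Every point of $D^\circ$ has a neighbourhood $U$ on which one can choose, for $a\in U$, random triads*

$$
\tau_0=(a,b,c),\qquad\tau_1=(b,\ell_1,\ell_2),\qquad\tau_2=(c,\ell_3,\ell_4)
$$

*with the following properties.*

(i) *The law of $\tau_0$ is at most $C\sigma_a$. Given $\tau_0$, the laws of $\tau_1$ and $\tau_2$ are at most $C\sigma_b$ and $C\sigma_c$. Consequently, for every measurable $\Phi\ge0$ on $\mathcal R$,*

$$
\int_U\mathbb E\,\Phi(\tau_i)\,da\le C\int\Phi\,d\sigma,\qquad i=0,1,2. \tag{8}
$$

(ii) *Each $\ell_i$ has a density $\kappa_i(a,\cdot)$, where $\kappa_i$ is smooth on $U\times\mathbb R^3$ and is bounded together with each of its derivatives.*

*Proof.* Near a scalene triad, use the coordinates $(a,u)$ with $u=(b_1,b_2)$. In them $\sigma_a=du/|\partial_{b_3}\Omega|\ge du/2$. Choosing $u$ with a smooth density of small support thus gives a random triad with prescribed first member $a$ and law at most $C\sigma_a$.

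Fix a scalene triad $(a,b,c)$ at the given point. Apply this construction, with independent parameters $u_0,u_1,u_2$, near the three base triads

$$
(a,b,c),\qquad \big(b,\,(c_1,a_2,a_3),\,(a_1,c_2,c_3)\big),\qquad \big(c,\,(b_1,a_2,a_3),\,(a_1,b_2,b_3)\big).
$$

These are scalene triads by (G1). This proves the bounds on the laws, and (8) follows because the marginals of $\sigma$ have bounded density.

For (ii), we first show that each map $(u_0,u_1,u_2)\mapsto\ell_i$ has rank $3$ at the base point. Let $\{\ell,\ell'\}=\{\ell_1,\ell_2\}$, and let $\sin$ act coordinatewise. Differentiating the constraints on $\tau_1$ gives

$$
(\sin\ell-\sin\ell')\cdot d\ell=-(\sin b-\sin\ell')\cdot db .
$$

As $u_1$ varies, $db=0$ and $d\ell$ fills the plane $(\sin\ell-\sin\ell')^\perp$. As $u_0$ varies, $db$ fills the plane $(\sin b-\sin c)^\perp$. So the rank is $3$ unless $\sin b-\sin\ell'$ is a multiple of $\sin b-\sin c$. By our choice of base triad, these two vectors agree in one nonzero coordinate and differ in another, so they are not proportional. The same argument, with $b$ and $c$ exchanged, handles $\ell_3$ and $\ell_4$.

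Now complete $\ell_i$ to a local coordinate system by adding three of the six parameters, shrinking $U$ and the supports if necessary. Changing variables and integrating out those three parameters gives $\kappa_i$. ∎

**Proof of Theorem 1(a).** By Lemma 4 and (G2), the vectors that belong to a collision are exactly those in the eight copies of $S$, and no collision joins two copies. Outside these copies the right side of (1) vanishes. It remains to show that $S$ is a single class.

By (G1), any two members of a triad are connected. In Lemma 5, if $a'$ is close to $a$, then $\kappa_1(a,\cdot)$ and $\kappa_1(a',\cdot)$ are both positive on some open set. So $a$ and $a'$ are connected to a common point. Since $D^\circ$ is homeomorphic to a ball, it lies in one class. By (G3) this class contains $D$. It then contains $D^*$, because $c^*$ collides with $a$ and $b$. ∎

**Proof of Theorem 1(b).** Choose $\zeta\in C_c^\infty((-\pi,\pi)^3)$ with $0\le\zeta\le1$ and $\zeta=1$ on all eight regions. Put

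$$
f(k)=\frac1{\omega(k)+\tfrac12\zeta(k)k_1}.
$$

This function is smooth on $\mathbb T^3$, and it is positive because $\omega_0>\pi/2$. By Lemma 4, $1/f(z)=1/f(x)+1/f(y)$ in every collision. Hence $J=0$, and $f$ is a stationary solution.

On each region, $f/F_0$ has mean $1$. It is not constant, since $k_1/\omega$ is not constant on any open set. So the time-independent quantity $\|f-F_0\|_{L^p}$ is positive for every $p$, and

$$
\int\log f-\int\log F_0<\int(f/F_0-1)=0 .\qquad∎
$$

## 4. Exact and approximate invariants

**Lemma 6.** *Let $\varphi,\tilde\varphi\in C^\infty(D^\circ)$ satisfy $\varphi(a)+\varphi(b)=\tilde\varphi(c)$ on all scalene triads. Then there are constants $\alpha,\gamma\in\mathbb R$ and $\beta\in\mathbb R^3$ such that*

$$
\varphi(a)=\alpha\omega(a)+\beta\cdot a+\gamma,\qquad \tilde\varphi(c)=\alpha\omega(c^*)+\beta\cdot c^*+2\gamma .
$$

*Proof.* Fix a scalene triad and put $G(s,t)=\varphi(a_1,s,t)-\varphi(b_1,s,t)$. Exchanging $a_1$ and $b_1$ leaves $c$ unchanged, so $G(a_2,a_3)=G(b_2,b_3)$. By (G1) we may first permute the angles of the other two triangles. This gives

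$$
G(a_2,a_3)=G(c_2,c_3)=G(b_2,a_3).
$$

By (G4), the variables $a_1,a_2,a_3,b_1,b_2$ are locally independent. Applying $\partial_{a_1}\partial_{a_2}$ to $G(a_2,a_3)=G(b_2,a_3)$ gives $\partial_1\partial_2\varphi(a)=0$. The other mixed derivatives vanish in the same way. So, locally, $\partial_j\varphi$ depends only on the $j$-th coordinate.

For fixed $c$, the sum $\varphi(a)+\varphi(b)$ is constant on the surface $a+b=c^*$, $\omega(a)+\omega(b)=\omega(c^*)$. Hence there is a Lagrange multiplier $\alpha$, depending on the triad, with

$$
\partial_j\varphi(a)-\partial_j\varphi(b)=2\alpha(\sin a_j-\sin b_j),\qquad j=1,2,3 .
$$

Locally, the first equation makes $\alpha$ a function of $(a_1,b_1)$, and the second makes it a function of $(a_2,b_2)$. These four variables are independent, so $\alpha$ is locally constant.

The equations now say that $\partial_j(\varphi-\alpha\omega)$ takes the same value at $a$ and at $b$. Since $a_j$ and $b_j$ vary independently, this value is locally constant.

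Thus $\varphi=\alpha\omega+\beta\cdot a+\gamma$ near each point of $D^\circ$. The coefficients are unique and $D^\circ$ is connected, so they are the same everywhere. The formula for $\tilde\varphi$ follows from the hypothesis. ∎

**Lemma 7.** *Fix $A>0$, and consider positive $f\in C(S)$ with $\|\log f\|_{L^1(S)}\le A$.*

(i) *There are constants $R$ and $C$, independent of $f$, such that*

$$
\sigma\{\max(g_x,g_y,g_z)>R\}\le C\,\mathcal P(f).
$$

(ii) *If $f_n$ are such functions and $\mathcal P(f_n)\to0$, then a subsequence of $g_n=1/f_n$ converges in measure on $S$ to an element of $V$.*

*Proof of (i).* Let $X$ be any one of $g_x,g_y,g_z$, and let $Y,Z$ be the other two. Either $X\le2(Y+Z)$, or $|\Delta g|\ge X/2$ and hence $X\le4\eta YZ$. In both cases

$$
1+X\le4(1+\eta)(1+Y)(1+Z).
$$

For $a\in D$ put $w(a)=\log\big(1+\max(g(a),g(a^*))\big)$. Let $\hat\eta$ be the sum of $\eta$ over the cyclic permutations of a triad. It is symmetric in $a,b,c$, and $\int\hat\eta\,d\sigma\le C\mathcal P(f)$. The last inequality, applied to $(a,b,c)$ and to $(b,c,a)$, gives

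$$
w(a)\le2+\hat\eta+w(b)+w(c). \tag{9}
$$

Apply (9) to the three triads of Lemma 5 and take expectations. Since $\mathbb E\,w(\ell_i)\le C\int_Dw\le C$, we obtain

$$
w(a)\le C+\sum_{i=0}^2\mathbb E\,\hat\eta(\tau_i),\qquad a\in U.
$$

Cover $D_0$ by finitely many such sets $U$. By (8), there is a constant $C_1$ such that $v=(w-C_1)_+\mathbf 1_{D_0}$ satisfies $\int v\le C\mathcal P(f)$.

Every triad has two members in $D_0$, so (9) yields

$$
\max\big(w(a),w(b),w(c)\big)\le2+2C_1+\big[\hat\eta+v(a)+v(b)+v(c)\big].
$$

The bracket has $\sigma$-integral at most $C\mathcal P(f)$. Markov's inequality proves (i) with $R=e^{3+2C_1}$.

*Proof of (ii).* Put $h_n=\min(g_n,R)$. By (i) and the positivity of $\nu$ on $D^\circ$, we have $|\{g_n\ne h_n\}|\to0$. Outside the exceptional set in (i) we have $(\Delta h_n)^2\le R^3\eta_n$, and everywhere $|\Delta h_n|\le2R$. So $\Delta h_n\to0$ in $L^1(\sigma)$. Pass to a subsequence such that $h_n$ has a weak-star limit $\psi$ in $L^\infty(S)$.

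For any function $h$ and any triad,

$$
h(a)=h(c^*)-h(b)-\Delta h(a,b,c),\qquad h(a^*)=h(b)+h(c)+\Delta h(b,c,a).
$$

Use these identities on $\tau_0$, then on $\tau_1$ and $\tau_2$, and take expectations. Each of $h_n(a)$ and $h_n(a^*)$ becomes a sum of four terms of the form

$$
\pm\int\kappa_i(a,\ell)h_n(\ell)\,d\ell\qquad\text{or}\qquad\pm\int\kappa_i(a,\ell)h_n(\ell^*)\,d\ell,
$$

plus an error that tends to $0$ in $L^1(U)$ by (8). The displayed terms converge pointwise and boundedly to smooth functions of $a$.

Hence $h_n\to\psi$ in $L^1(S)$, and there are $\varphi,\tilde\varphi\in C^\infty(D^\circ)$ with $\psi(a)=\varphi(a)$ and $\psi(a^*)=\tilde\varphi(a)$ almost everywhere. By (4), $\Delta\psi=0$ $\sigma$-almost everywhere. By continuity, Lemma 6 applies.

If $D\cap D^*$ has interior points, the two formulas of Lemma 6 force $\gamma=0$. Otherwise the constants contribute $\gamma N$. In both cases $\psi\in V$. ∎

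## 5. Proof of Theorem 2

Conservation of the moments was shown after (6). In particular $\int_Sf(t)\le C$. By (7), the entropy $\int_S\log f$ is nondecreasing, and it is at most $\int_Sf$. Since $|\log f|\le2f-\log f$, we obtain

$$
\sup_{t\ge1}\|\log f(t)\|_{L^1(S)}<\infty,\qquad\int_1^\infty\mathcal P(f(t))\,dt<\infty. \tag{10}
$$

So Lemma 7 applies to all $f(t)$ with $t\ge1$, with the same constants.

### Step 1. The family $\{\log f(t):t\ge1\}$ is uniformly integrable

Let $0<\varepsilon\le\min(1/R,\min_Sf(1))$, and let $I$ be the indicator of $\{f<\varepsilon\}$. We claim that

$$
J\,(I_x+I_y-I_z)\le\varepsilon^2I_z .
$$

The left side can be nonzero in only three cases.

- If $I_z=0$ and $I_x+I_y>0$, then $f_z>\min(f_x,f_y)$, so $J<0$.
- If $I_x=I_y=I_z=1$, then $J\le f_xf_y\le\varepsilon^2$.
- If $I_z=1$ and $I_x=I_y=0$, then $-J=f_z^2-(f_x-f_z)(f_y-f_z)\le\varepsilon^2$.

This proves the claim. Take $\phi=-I$ in (6) and integrate in time. By Lemma 7(i) and (10),

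$$
\int_S(\varepsilon-f(T))_+\le C\varepsilon^2\int_1^T\sigma\{g_z>R\}\,dt\le C\varepsilon^2\qquad(T\ge1).
$$

Thus $|\{f(T)<\varepsilon/2\}|\le C\varepsilon$. Together with $\int_Sf\le C$, this gives $|\{|\log f(T)|>s\}|\le Ce^{-s}$, uniformly in $T\geq1$.

### Step 2. The function $\log f$ moves slowly

Take $\phi=-g\,\mathbf 1_{\{\partial_tf<0\}}$ in (6). Then

$$
\int_S(\partial_t\log f)_-\le\int K\big(J_-g_z+J_+g_x+J_+g_y\big)\,d\sigma .
$$

If $J<0$, then $(Jg_z)^2=\eta f_xf_y/f_z\le\eta(f_x+f_y)$. If $J>0$, then $f_z<\min(f_x,f_y)$, so $(Jg_x)^2\le\eta f_y$ and $(Jg_y)^2\le\eta f_x$.

By Cauchy–Schwarz and (4), the right side is at most $C\sqrt{\mathcal P}$. Since $\int_S\partial_t\log f=\mathcal P$, it follows that

$$
\|\partial_t\log f\|_{L^1(S)}\le\mathcal P+C\sqrt{\mathcal P}. \tag{11}
$$

### Step 3. Proof of (a)

By (10), choose $s_n\in[t_n,t_n+1]$ with $\mathcal P(f(s_n))\to0$. By Lemma 7(ii), along a subsequence $1/f(s_n)\to\psi\in V$ almost everywhere. Fatou's lemma shows that $\psi>0$ almost everywhere and that $F=1/\psi$ is integrable. So $F$ is an equilibrium.

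By Step 1 and Vitali's theorem, $\log f(s_n)\to\log F$ in $L^1(S)$. By (10) and (11), the same holds with $t_n$ in place of $s_n$. The entropy is monotone, so it converges to $\int_S\log F$ as $t\to\infty$.

### Step 4. Proof of (b)

A sequence that converges in $L^1$ is uniformly integrable, so the condition is necessary.

Conversely, suppose that $f(t_n)$ is uniformly integrable. By (a) and Vitali's theorem, a subsequence converges in $L^1(S)$ to an equilibrium $F=1/\psi$. This $F$ has the moments of $f_0$. In particular $\int_S\psi f(t)=|S|$ for all $t$, and so

$$
\int_S\Big(\frac{f(t)}F-1-\log\frac{f(t)}F\Big)=\int_S\log F-\int_S\log f(t)\longrightarrow0 .
$$

Hence $f(t)\to F$ in measure as $t\to\infty$. The energies of $f(t)$ and $F$ agree, so dominated convergence gives

$$
\int_S\omega\,|f(t)-F|=2\int_S\omega\,(F-f(t))_+\longrightarrow0 .
$$

Finally, suppose that two equilibria $1/\psi$ and $1/\psi'$ have the same moments. Testing with $\psi-\psi'$ gives $\int_S(\psi-\psi')^2/(\psi\psi')=0$, so they coincide.

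### Step 5. Proof of (c)

Suppose $f\le M$ on $[0,\infty)\times S$. Then (b) applies, and interpolation gives convergence in every $L^p$ with $p<\infty$.

Suppose also that $f_0>0$ on $S$. For $a\in D$ put $m(t,a)=\min(f(t,a),f(t,a^*))$. By (5), for $k\in S$,

$$
\partial_tf(t,k)\ge\int\big(C^{-1}m(t,b)\,m(t,c)-Cf(t,k)\big)\,d(\sigma_k+\sigma_{k^*}). \tag{12}
$$

Since $\nu$ is bounded, integrating this inequality at $k=a$ and at $k=a^*$ gives, for $t\ge2$,

$$
m(t,a)\ge C^{-1}\int_{t-1}^t\!\int m(s,b)\,m(s,c)\,d\sigma_a\,ds .
$$

Put $L=\log(M/m)\ge0$. For a random triad with law at most $C\sigma_a$, Jensen's inequality yields

$$
L(t,a)\le C+\int_{t-1}^t\mathbb E\big[L(s,b)+L(s,c)\big]\,ds .
$$

Apply this to $\tau_0$, and then to $\tau_1$ and $\tau_2$. For $t\ge3$ and $a\in U$, Lemma 5(ii) and (10) give

$$
L(t,a)\le C+\sup_{s\ge1}\sum_{i=1}^4\mathbb E\,L(s,\ell_i)\le C+C\sup_{s\ge1}\int_DL(s,\ell)\,d\ell\le C .
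$$

Cover $D_0$ by finitely many sets $U$. Since $f$ is also positive and continuous on the compact set $[0,3]\times S$, there is $m_0>0$ with $m\ge m_0$ on $[0,\infty)\times D_0$. This bounds $f(t,k)$ from below whenever $k\in D_0$ or $k^*\in D_0$.

For every other $k\in S$, (G3) shows that all partners $b,c$ in (12) lie in $D_0$. Therefore

$$
\partial_tf(t,k)\ge\big(\nu(k)+\nu(k^*)\big)\big(C^{-1}m_0^2-Cf(t,k)\big),
$$

and $f(t,k)\ge\min\big(\min_Sf_0,\ m_0^2/C^2\big)$ for all $t$. This completes the proof of Theorem 2. ∎

## 6. Proof of Proposition 3

Let $\mu=\min_S(k_1/k_2)$, attained at $k^0$. Then $\psi_0=k_1-\mu k_2\in V$ is nonnegative on $S$ and vanishes at $k^0$.

We first check that $1/\psi_0$ is integrable. On $D$, use the coordinates $p$ and put $p'=(p_1,p_2)$. The function $\psi_0$ depends only on $p'$, is nonnegative on the disc $|p'|\le\rho$, and satisfies $|\partial_{p_1}\psi_0|\ge1$. Hence $\psi_0\ge\rho-|p'|$. Integrating first in $p_3$ gives

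$$
\int_D\frac{dk}{\psi_0}\le C\int_{|p'|<\rho}(\rho-|p'|)^{-1/2}\,dp'<\infty .
$$

The same argument, in the coordinates $p(k^*)$, applies to $D^*$.

Define a linear functional on $V$ by

$$
\Lambda(\phi)=\int_S\frac\phi{\psi_0}+\phi(k^0).
$$

The moment functionals of smooth positive functions form a convex cone in the finite-dimensional dual of $V$. If $\Lambda$ lay outside this cone, separation would give a nonzero $\phi\in V$ with $\phi\ge0$ and $\Lambda(\phi)\le0$, which is impossible. So some smooth $f_0>0$ has moments $\Lambda$.

Suppose that an equilibrium $1/\psi$ had these moments. Testing with $\psi-\psi_0$ gives

$$
0\le\psi(k^0)=-\int_S\frac{(\psi-\psi_0)^2}{\psi\psi_0},
$$

so $\psi=\psi_0$. But $\Lambda(\omega)>\int_S\omega/\psi_0$, a contradiction. The last assertion of the proposition follows from Theorem 2(b). ∎
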